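# Asymptotic behavior of thin elastic beams and plates fixed on arbitrary sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limits of anisotropic, heterogeneous, linearized elasticity in a beam or a plate of thickness $\varepsilon\to0$, fixed on a set $\Gamma^\varepsilon$ about which nothing is assumed. Along a subsequence, the limit is the classical beam or plate model with an additional local term. The deflection vanishes on a compact set $F$. Outside $F$ the body rests on an elastic foundation, and on $F$ springs and linear constraints act on the longitudinal displacement and on the rotations. Newtonian capacity identifies $F$ and gives the size of the foundation. For plates we obtain a normal form, and we show that every energy of this form occurs: exactly for the bending terms, and up to fixed constants in general. The proof also gives the form of the limits of the biharmonic Dirichlet problem in arbitrary varying plane domains.

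## 1. Setting of the problem and notation

In this paper we ask which support conditions a thin elastic body retains when its thickness tends to zero. Casado-Díaz, Luna-Laynez and Murat [4] answered this question for a beam fixed on one small patch of given shape at an extremity. Here the body is a beam or a plate, and the fixed set has arbitrary size, shape, position and number of components.

Let $(d,k)=(1,2)$ for a beam and $(d,k)=(2,1)$ for a plate. Let $\omega\subset\mathbb R^d$ and $S\subset\mathbb R^k$ be bounded connected Lipschitz domains with $|S|=1$. For a plate we take $S=(-\frac12,\frac12)$. We set
$$\Omega=\omega\times S,\qquad \Omega^\varepsilon=\omega\times\varepsilon S,$$
and identify functions on these two sets through $x=(s,\varepsilon t)$. The gradient $\nabla=(\nabla_s,\varepsilon^{-1}\nabla_t)$ and the strain $e(u)=\operatorname{sym}\nabla u$ always refer to the variable $x$. Vectors are written $u=(u^\parallel,u^\perp)\in\mathbb R^d\times\mathbb R^k$. We denote by $\|\cdot\|$ the norm of $L^2(\Omega)$ and by $\langle\cdot\rangle_B$ the mean value over $B$.

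The elasticity tensor $A\in L^\infty(\Omega;\mathcal L(\mathbb R^{3\times3}_s))$ is symmetric and uniformly coercive. We put $(p,p')_A=\int_\Omega Ap:p'$, with norm $\|\cdot\|_A$. The constants $C$ in the theorems depend only on $\omega$, $S$ and $A$, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

A set is *polar* if its $H^1$ capacity is zero, and "q.e." means outside a polar set. In dimension one only the empty set is polar. Sobolev functions are identified with their quasi-continuous representatives, which are defined q.e. on the closure of a Lipschitz domain.

Let $\Gamma^\varepsilon$ be **any** subset of $\overline{\Omega^\varepsilon}$, and let
$$H_\varepsilon=\{\psi\in H^1(\Omega^\varepsilon):\ \psi=0\text{ q.e. on }\Gamma^\varepsilon\}.$$
The elements of $H_\varepsilon^3$ are called *admissible*. For $f\in L^2(\Omega)^3$ and $h\in L^2(\Omega)^{3\times3}_s$ we consider, with the scaling of [4], the problem
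$$u^\varepsilon\in H_\varepsilon^3,\qquad (e(u^\varepsilon),e(\bar u))_A=\int_\Omega\big(f^\parallel\cdot\bar u^\parallel+\varepsilon f^\perp\cdot\bar u^\perp+h:e(\bar u)\big)\quad\forall\bar u\in H_\varepsilon^3. \tag{1.1}$$

The unknown of the limit problem is
$$U=(v,c,w)\in X=H^1(\omega)^d\times H^1(\omega;\mathfrak{so}(k))\times H^2(\omega)^k.$$
Here $v$ is the longitudinal displacement, the skew matrix $c$ is the twist (absent for a plate), and $w$ is the deflection, which is continuous on $\overline\omega$. We define
$$JU=(v,c,\nabla w),\qquad \Lambda U=\big(v-(\nabla w)^Tt,\ \varepsilon^{-1}w+ct\big).$$
In both cases $JU$ has four scalar components. The field $\Lambda U$ is a Bernoulli–Navier or Kirchhoff–Love displacement. Its strain $E(U)=e(\Lambda U)$ does not depend on $\varepsilon$, and Korn's inequality in $\omega$ gives
$$\|U\|_X\le C\big(\|E(U)\|+\|U\|_{L^2(\omega)}\big). \tag{1.2}$$
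The kernel $\mathcal R$ of $E$ has dimension six, and $\Lambda\mathcal R$ is the space of rigid displacements.

The space $\mathcal Z$ of warping strains is the closure in $L^2(\Omega)$ of the tensors $Z(z)=\operatorname{sym}(0\,|\,\nabla_tz)$, $z\in C^\infty(\overline\Omega)^3$. Let $P$ be the projection onto $\mathcal Z$ which is orthogonal for $(\cdot,\cdot)_A$. Since $\mathcal Z$ is stable under multiplication by $L^\infty(\omega)$, $P$ commutes with these multiplications. The classical beam or plate energy is
$$Q(U)=\|\mathbb E(U)\|_A^2,\qquad \mathbb E(U)=E(U)-PE(U).$$

Set $[r]=\|\nabla r\|+\varepsilon^{-1}\|r\|$. We write $u^\varepsilon\rightsquigarrow U$ if
$$u^\varepsilon=\Lambda U^\varepsilon+r^\varepsilon,\qquad U^\varepsilon\rightharpoonup U\text{ in }X,\qquad \sup_\varepsilon[r^\varepsilon]<\infty. \tag{1.3}$$
This implies the following strong convergences in $L^2(\Omega)$, which determine $U$:
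$$(u^\varepsilon)^\parallel\to v-(\nabla w)^Tt,\qquad \varepsilon(u^\varepsilon)^\perp\to w,\qquad \nabla_t(u^\varepsilon)^\perp\to c.$$
The sets $\Gamma^\varepsilon$ have the *limit energy* $\mathcal F:X\to[0,\infty]$ if:

- $\liminf\|e(u^\varepsilon)\|_A^2\ge\mathcal F(U)$ for every admissible $u^\varepsilon\rightsquigarrow U$, also along subsequences;
- whenever $\mathcal F(U)<\infty$, there is an admissible $u^\varepsilon\rightsquigarrow U$ with $\|e(u^\varepsilon)\|_A^2\to\mathcal F(U)$. Such a sequence is called a *recovery sequence*.

By a *quadratic form* we mean a nonnegative quadratic form on a subspace, its domain, extended by $+\infty$. The associated bilinear form is denoted by the same letter. We agree that $0\cdot\infty=0$. Finally, $I_F(w)=0$ if $w=0$ on $F$, and $I_F(w)=+\infty$ otherwise.

## 2. The results and some comments

The first theorem gives the form of the limit problem.

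**Theorem 1.** *For every sequence $\varepsilon\to0$ and all sets $\Gamma^\varepsilon\subset\overline{\Omega^\varepsilon}$, a subsequence has a limit energy $Q+G$, where*
$$G(U)=I_F(w)+\int_{\overline\omega\setminus F}Mw\cdot w\,d\mu+\int_Fq(s,JU(s))\,dm\qquad\forall U\in X. \tag{2.1}$$
*In this formula:*

- *$F\subset\overline\omega$ is compact, and $\mu$ is a nonnegative Radon measure on $\overline\omega\setminus F$;*
- *$M$ is a Borel field of symmetric $k\times k$ matrices, with $\operatorname{tr}M=1$ and $M\ge C^{-1}\mathrm{Id}$;*
- *$m$ is a finite nonnegative measure on $\overline\omega$ which vanishes on polar sets;*
- *$q:F\times\mathbb R^4\to[0,\infty]$ is Borel, and each $q(s,\cdot)$ is a quadratic form.*

*Let $D=\{G<\infty\}$, and suppose that $G>0$ on $\mathcal R\setminus\{0\}$. Then (1.1) has a unique solution for small $\varepsilon$ in the subsequence, and $u^\varepsilon\rightsquigarrow U$, where $U$ is the unique element of $D$ such that*
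$$Q(U,\bar U)+G(U,\bar U)=\int_\Omega\big(f^\parallel\cdot(\bar v-(\nabla\bar w)^Tt)+f^\perp\cdot\bar w+h:\mathbb E(\bar U)\big)\quad\forall\bar U\in D. \tag{2.2}$$
*If moreover $h=0$, then $p^\varepsilon=e(u^\varepsilon)-\mathbb E(U)$ tends weakly to zero in $L^2(\Omega)$, and, as measures on $\overline\omega$,*
$$\Big(\int_SAp^\varepsilon:p^\varepsilon\,dt\Big)ds\ \overset{*}{\rightharpoonup}\ (Mw\cdot w)\,\mu+1_F\,q(\cdot,JU)\,m. \tag{2.3}$$

The second theorem relates these objects to scalar potential theory. With $\operatorname{cap}$ denoting Newtonian capacity in $\mathbb R^3$, set
$$\kappa_\varepsilon(B)=\varepsilon^{-k-2}\operatorname{cap}\big(\Gamma^\varepsilon\cap(B\times\mathbb R^k)\big),\qquad B\subset\overline\omega.$$
Open subsets of $\overline\omega$ are understood in the relative topology.

**Theorem 2.** *The subsequence and the representation (2.1) can be chosen with the following properties.*

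*(i) A point belongs to $F$ if and only if $\kappa_\varepsilon(O)\to\infty$ for each of its neighborhoods $O$. For $K$ compact and $O$ open in $\overline\omega\setminus F$,*
$$\limsup\kappa_\varepsilon(K)\le C\mu(K),\qquad \mu(O)\le C\liminf\kappa_\varepsilon(O).$$

*(ii) The diffusion energies $\|\nabla\psi\|^2$, $\psi\in H_\varepsilon$, $\Gamma$-converge in $L^2(\Omega)$ to $\int_\omega|\nabla\psi|^2+\int_{\overline\omega}\alpha\psi^2dm$, $\psi\in H^1(\omega)$, for a Borel function $\alpha$ with values in $[0,\infty]$. For $m$-a.e. $s\in F$ and all $(v,c,\theta)\in\mathbb R^4$,*
$$\alpha(s)\min_{t\in\overline S}|v-\theta^Tt|^2\le Cq(s,v,c,\theta),\qquad q(s,v,c,0)\le C\alpha(s)(|v|^2+|c|^2). \tag{2.4}$$

*(iii) For a beam, every $U\in D$ satisfies $w'=0$ at the non-isolated points of $F$. At $m$-a.e. such point, $q(s,v,c,0)\asymp\alpha v^2+\beta|c|^2$ for some $\beta(s)\in[0,C\alpha(s)]$.*

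*(iv) For a plate, there are Borel functions $\beta,\beta_0:F\to[0,\infty]$ and $\tau:F\to[-\frac12,\frac12]$ such that $G\asymp H$, where*
$$H(v,w)=I_F(w)+\int_{\overline\omega\setminus F}w^2d\mu+\int_F\big(\beta|\nabla w|^2+\alpha|v-\tau\nabla w|^2\big)dm, \tag{2.5}$$
*and such that*
$$G(0,w)=I_F(w)+\int_{\overline\omega\setminus F}w^2d\mu+\int_F\beta_0|\nabla w|^2dm. \tag{2.6}$$

The third theorem shows that the list (2.5) cannot be shortened.

**Theorem 3.** *Consider a plate. Let $F\subset\overline\omega$ be any compact set, $\mu$ any nonnegative Radon measure on $\overline\omega\setminus F$, and $m$ any finite nonnegative measure on $F$ vanishing on polar sets. Let $\alpha,\beta:F\to[0,\infty]$ and $\tau:F\to[-\frac12,\frac12]$ be any Borel functions, and define $H$ by (2.5).*

*There exist a sequence $\varepsilon\to0$ and sets $\Gamma^\varepsilon$, each the intersection of $\overline{\Omega^\varepsilon}$ with a finite union of balls, whose limit energy $Q+G$ satisfies $G\asymp H$. If $\alpha=0$, one can obtain $G=H$ with balls centered on the midplane.*

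The method also applies to the two-dimensional clamped plate.

**Corollary.** *Let $\omega_j$ be arbitrary open subsets of $\omega\subset\mathbb R^2$. Along a subsequence, the energies $\int_\omega|\nabla^2w|^2$ on $H^2_0(\omega_j)$ $\Gamma$-converge in $L^2(\omega)$ to*
$$\int_\omega|\nabla^2w|^2+I_F(w)+\int_F\beta|\nabla w|^2dm,\qquad w\in H^2(\omega).$$
*Here $F$ is the Hausdorff limit of $\overline\omega\setminus\omega_j$, and $\beta$ and $m$ are as in Theorem 3.*

We now comment on these statements.

By Theorem 1, no arrangement of supports changes the elastic moduli, produces a nonlocal term, or produces a spring coupling the deflection to another unknown. Rotations and longitudinal displacements are restrained only where the deflection is completely blocked. The infinite values of $q$ describe rigid constraints such as hinges.

Formula (2.5) says that, up to constants, a support of a plate consists of four devices: a simple support on $F$, a Winkler foundation outside $F$, a rotational spring on $F$, and an in-plane spring on $F$ attached at the height $\varepsilon\tau$.

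If $A$ and $\Gamma^\varepsilon$ are invariant under reflection in the midplane, the limit energy is invariant under $(v,w)\mapsto(v,-w)$, so bending and stretching decouple. For such plates, Theorems 2 and 3 show that *the possible support terms of the bending problem are exactly the functionals (2.6)*. We do not determine the exact set of in-plane stiffness matrices, and we do not prove a converse for beams.

In [4] the beam is fixed on the section $s=1$ and on a patch of diameter $\varepsilon r^\varepsilon$ at $s=0$. Then $\kappa_\varepsilon(\{0\})$ is of order $r^\varepsilon/\varepsilon^3$, so the first critical size of [4] is the one at which $0$ enters $F$. The second, $r^\varepsilon\approx\varepsilon$, is also the critical size for diffusion, and (2.4) shows that this coincidence holds for all supports. At the third, $r^\varepsilon\approx\varepsilon^{1/3}$, the form $q(0,\cdot)$ is finite and positive definite on $\{v=0\}$. In that geometry [4] also computes the coefficients and the correctors explicitly.

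Finitely many patches at one extremity were treated in [5]. Buttazzo, Cardone and Nazarov [2] studied plates fixed on isolated areas whose diameter is comparable to the thickness. Lemenant and Pakzad [15] derived, from nonlinear elasticity, the model of a plate glued on a thin neighborhood of a given closed set. In these works the geometry of the support is prescribed. For the energy $Q$ of an anisotropic heterogeneous beam, see [16].

For second order problems in a fixed ambient domain, the additional term was studied by Cioranescu and Murat [6], and Dal Maso and Mosco [11] characterized all the limits for the Laplacian. See [12], [9] and [3] for varying operators, vector-valued problems and varying boundary conditions, and [13] for the biharmonic operator with varying obstacles. Theorems 1–3 are the counterpart of that theory for thin elastic bodies. To our knowledge, no such result was available.

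Two obstacles prevent a direct transfer of the second order arguments. First, multiplying a displacement by a cut-off function creates a shear strain of order $\varepsilon^{-1}$. Section 3 replaces the cut-off by a matrix multiplier which cancels this shear and preserves every Dirichlet set. Second, the deflection lies in $H^2$, where truncation is not available. Section 5 replaces truncation by multipliers regularized at the scale of the distance to $F$. This regularization and its estimate by maximal functions follow ideas from the spectral synthesis theory of Hedberg and Netrusov [1]. Decompositions like that of Lemma 1 are due to Griso [14], and the arrays of balls in Section 7 are modeled on those of Dal Maso and Malusa [10].

## 3. Localization of the limit energy

For $\varphi\in C^\infty(\overline\omega)$ define
$$T_\varphi u=\varphi u-\big(\varepsilon(t\cdot u^\perp)\nabla\varphi,\ 0\big).$$
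This is multiplication by a smooth matrix, so it preserves admissibility. It is linear in $\varphi$, and $T_1$ is the identity. Since $t\cdot ct=0$,
$$T_\varphi\Lambda U=\Lambda(\varphi U). \tag{3.1}$$

**Lemma 1.** *For small $\varepsilon$ there is a linear map $\Pi:H^1(\Omega^\varepsilon)^3\to X$ of finite rank such that*
$$[u-\Lambda\Pi u]+\|E(\Pi u)\|\le C\|e(u)\|.$$
*If $u^\varepsilon\rightsquigarrow U$, then $\Pi u^\varepsilon\rightharpoonup U$ in $X$.*

*Proof.* Take a smooth partition of unity $(\varphi_j)$ on $\overline\omega$, subordinate to balls $B_j$ of radius $\varepsilon$ centered in $\overline\omega$, with bounded overlap and $|\nabla^l\varphi_j|\le C\varepsilon^{-l}$ for $l\le2$. Since $\omega$ is Lipschitz, there are domains $\omega_j$ with $\omega\cap B_j\subset\omega_j\subset\omega\cap CB_j$ which are uniformly Lipschitz after dilation by $\varepsilon^{-1}$. We call $\omega_j\times\varepsilon S$ a *cell*.

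Korn's inequality gives $R_j\in\mathcal R$, depending linearly on $u$, such that $[u-\Lambda R_j]\le C\|e(u)\|$ when both norms are restricted to the $j$-th cell. Put $\Pi u=\sum_j\varphi_jR_j$. By (3.1),
$$u-\Lambda\Pi u=\sum_jT_{\varphi_j}(u-\Lambda R_j).$$
The matrix of $T_{\varphi_j}$ is bounded and its gradient is $O(\varepsilon^{-1})$. Summing over the cells bounds $[u-\Lambda\Pi u]$, and hence $\|E(\Pi u)\|$.

The definition of $\Lambda$ gives $\|V\|_{L^2}\le C\varepsilon[\Lambda V]$ and $\|E(V)\|\le[\Lambda V]$. The last assertion follows by taking $V=\Pi u^\varepsilon-U^\varepsilon$ in (1.3) and using (1.2). ∎

On $L^2(\omega)$ define
$$\mathcal F_\varepsilon(U)=\inf\{\|e(u)\|_A^2:\ u\in H_\varepsilon^3,\ \Pi u=U\}.$$
These quadratic forms have finite-dimensional domains, so they are lower semicontinuous. Independently of $\Gamma^\varepsilon$,
$$\|E(U)\|^2\le C\mathcal F_\varepsilon(U),\qquad \|U\|_X^2\le C\big(\mathcal F_\varepsilon(U)+\|U\|_{L^2}^2\big). \tag{3.2}$$
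A subsequence $\Gamma$-converges to a lower semicontinuous quadratic form $\mathcal F$ [8, Theorems 8.5 and 11.10]. By Lemma 1, $\mathcal F$ is its limit energy. We fix this subsequence.

If $u^\varepsilon\rightsquigarrow U$, we call $p^\varepsilon=e(u^\varepsilon)-\mathbb E(U)$ the *defect* of $u^\varepsilon$. In (1.3), $r^\varepsilon/\varepsilon$ is bounded in $L^2(\omega;H^1(S))$ and $\nabla_sr^\varepsilon\rightharpoonup0$. The weak cluster points of $p^\varepsilon$ therefore lie in $\mathcal Z$, and
$$\|e(u^\varepsilon)\|_A^2=Q(U)+\|p^\varepsilon\|_A^2+o(1).$$
Hence $G=\mathcal F-Q$ is a nonnegative quadratic form on $X$. It is lower semicontinuous and convex, so weakly lower semicontinuous. Let $D$ be its domain.

The next lemma shows that the supports do not obstruct warping wherever the body can move.

**Lemma 2.** *Let $U\in D$, and let $Z\in\mathcal Z$ vanish a.e. on $\{U=0\}\times S$. There is an admissible $y^\varepsilon\rightsquigarrow0$ such that $e(y^\varepsilon)\to Z$ strongly in $L^2(\Omega)$.*

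*Proof.* Take an admissible $u^\varepsilon\rightsquigarrow U$, decomposed as in (1.3). For $\lambda>0$, a logarithmic cut-off provides a smooth radial function $g:\mathbb R^3\to[0,1]$ such that
$$g(0)=0,\qquad g=1\text{ outside }B(0,\lambda),\qquad \int_0^\infty|g'(\rho)|^2\rho\,d\rho\le\lambda.$$
The integral of $|\nabla g|^2$ over any plane is then at most $2\pi\lambda$. Put $\psi^\varepsilon=g(u^\varepsilon)\in H_\varepsilon$. With $b^\varepsilon=w^\varepsilon/\varepsilon$, we have in $L^2(\Omega)$
$$u^\varepsilon-\big(v-(\nabla w)^Tt,\ b^\varepsilon+ct\big)\to0,\qquad \varepsilon\nabla u^\varepsilon\to\begin{pmatrix}0&-(\nabla w)^T\\ \nabla w&c\end{pmatrix}.$$

Over $\{w\ne0\}$, $|u^\varepsilon|\to\infty$ in measure, so $1-\psi^\varepsilon$ and $\varepsilon\nabla\psi^\varepsilon$ tend to zero in $L^2$ there. On $\{w=0\}$ we have $\nabla w=0$ a.e. Thus
$$\limsup\|\varepsilon\nabla\psi^\varepsilon\|^2\le\limsup\int_{\{w=0\}}\int_S|\nabla g(v,b^\varepsilon+ct)|^2|c|^2\,dt\,ds\le C\lambda.$$
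For a plate the integral is zero. For a beam the last bound follows from the change of variables $t\mapsto b^\varepsilon+ct$. In the same way,
$$\limsup\int_{\{U\ne0\}\times S}(1-\psi^\varepsilon)^2\le\int_{\{(v,c)\ne0\}}\sup_b\big|\{t\in S:\ |v|\le\lambda,\ |b+ct|\le\lambda\}\big|\,ds.$$
The right-hand side tends to zero with $\lambda$, by dominated convergence.

For smooth $z$, the field $y^\varepsilon=\varepsilon\psi^\varepsilon z$ is admissible, $y^\varepsilon\rightsquigarrow0$, and
$$\|e(y^\varepsilon)-Z\|\le\|Z(z)-Z\|+\|(1-\psi^\varepsilon)Z\|+\|z\|_\infty\|\varepsilon\nabla\psi^\varepsilon\|+O(\varepsilon).$$
Choosing first $z$ and then $\lambda$ makes the upper limit arbitrarily small. A diagonal choice gives $\|\Pi y^\varepsilon\|_{L^2}+\|e(y^\varepsilon)-Z\|\to0$, which suffices by Lemma 1 and (1.2). ∎

The tensor $PE(U)$ vanishes a.e. over $\{U=0\}$. Lemma 2 therefore shows that, for admissible $u^\varepsilon\rightsquigarrow U$ along any subsequence,
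$$G(U)\le C\liminf\|e(u^\varepsilon)-E(U)\|^2. \tag{3.3}$$

We also need an estimate in the opposite direction. Let $u^\varepsilon$ be a recovery sequence for $U\in D$ and let $\eta>0$. Choose a smooth $z$ with $\|Z(z)+PE(U)\|^2\le\eta$, and apply Lemma 1 and (1.2) to $u^\varepsilon-\Lambda U-\varepsilon z\rightsquigarrow0$. We obtain
$$\begin{gathered}u^\varepsilon=\Lambda(U+V^\varepsilon)+\varepsilon z+r^\varepsilon,\qquad V^\varepsilon\rightharpoonup0\text{ in }X,\\ \limsup\big(\|V^\varepsilon\|_X^2+[r^\varepsilon]^2\big)\le C\big(G(U)+\eta\big).\end{gathered} \tag{3.4}$$

**Lemma 3.** *Let $U,V\in D$, and let $p_U^\varepsilon,p_V^\varepsilon$ be the defects of recovery sequences. The measures $(\int_SAp_U^\varepsilon:p_V^\varepsilon\,dt)\,ds$ converge weakly-$*$ on $\overline\omega$ to a measure $\nu(U,V)$ with $\nu(U,V)(\overline\omega)=G(U,V)$. The map $\nu$ is symmetric and bilinear, and $\nu(U):=\nu(U,U)\ge0$. For $\varphi\in C^\infty(\overline\omega)$,*
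$$\varphi U\in D,\qquad \nu(\varphi U,V)=\varphi\,\nu(U,V). \tag{3.5}$$

*Proof.* Let $u^\varepsilon\rightsquigarrow U$ be admissible, with defect $p^\varepsilon$. By (3.1),
$$T_\varphi u^\varepsilon=\Lambda(\varphi U^\varepsilon)+T_\varphi r^\varepsilon\rightsquigarrow\varphi U.$$
We have $\|e(T_\varphi r^\varepsilon)-\varphi e(r^\varepsilon)\|=O(\varepsilon)$, and $E(\varphi U^\varepsilon)-\varphi E(U^\varepsilon)$ converges strongly by Rellich's theorem. The defect of $T_\varphi u^\varepsilon$ is therefore
$$\varphi p^\varepsilon+P\big(E(\varphi U)-\varphi E(U)\big)+o(1). \tag{3.6}$$
Lemma 2 removes the middle term. Thus some admissible sequence tending to $\varphi U$ has defect $\varphi p^\varepsilon+o(1)$.

Next, $u^\varepsilon$ is a recovery sequence if and only if
$$(p^\varepsilon,e(y^\varepsilon))_A\to0\quad\text{for all admissible }y^\varepsilon\rightsquigarrow0. \tag{3.7}$$
Necessity follows by comparison with $u^\varepsilon+\lambda y^\varepsilon$, letting $\lambda\to0^\pm$. Sufficiency follows by taking for $y^\varepsilon$ the difference between $u^\varepsilon$ and a recovery sequence. In particular, recovery sequences form a vector space, and $(p_U^\varepsilon,p_V^\varepsilon)_A\to G(U,V)$ by polarization.

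Applying the first paragraph to $y^\varepsilon$, we get
$$(\varphi p_U^\varepsilon,e(y^\varepsilon))_A=(p_U^\varepsilon,\varphi e(y^\varepsilon))_A\to0.$$
So $\varphi p_U^\varepsilon$ is, up to $o(1)$, the defect of a recovery sequence for $\varphi U$. Consequently $(\varphi p_U^\varepsilon,p_V^\varepsilon)_A\to G(\varphi U,V)$ for every $\varphi$. The measures in the statement are bounded, and all the assertions follow. ∎

We record a consequence, which we call *locality*. Suppose that two sequences of sets, with limit terms $G$ and $G'$, coincide over an open set $O\subset\overline\omega$. Then
$$G(U)=G'(U)\quad\text{for all }U\in X\text{ with compact support in }O. \tag{3.8}$$
Indeed, take $\varphi$ supported in $O$ with $0\le\varphi\le1$ and $\varphi=1$ near the support of $U$. The map $T_\varphi$ sends fields admissible for either sequence to fields admissible for both, and the middle term of (3.6) is zero.

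## 4. The deflection and Newtonian capacity

Define the compact set
$$F=\{s\in\overline\omega:\ w(s)=0\text{ for all }U\in D\}.$$

**Lemma 4.** *(a) If $U\in D$, $K\subset\overline\omega$ is compact and $w\neq0$ on $K$, then*
$$\min_K|w|^2\,\limsup\kappa_\varepsilon(K)\le C\nu(U)(K).$$
*(b) If $O$ is open and $\liminf\kappa_\varepsilon(O)<\infty$, then every $U\in X$ with compact support in $O$ satisfies*
$$G(U)\le C\|w\|_\infty^2\liminf\kappa_\varepsilon(O).$$

*Proof.* (a) In (3.4), the deflection of $V^\varepsilon$ tends uniformly to zero. The twists are uniformly bounded, since they occur only for $d=1$. Hence
$$\varepsilon|r^\varepsilon|\ge\min_K|w|-o(1)\quad\text{q.e. on }\Gamma^\varepsilon\cap(K\times\mathbb R^k).$$
Extending $r^\varepsilon$ from each cell and using the partition of unity of Lemma 1, we obtain a compactly supported extension with $\int_{\mathbb R^3}|\nabla r^\varepsilon|^2dx\le C\varepsilon^k[r^\varepsilon]^2$. This proves (a) with $G(U)$ on the right. Apply this bound to $\varphi U$ and let $\varphi$ decrease to $1_K$.

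(b) By density and lower semicontinuity we may assume that $U$ is smooth. Pass to a subsequence realizing the lower limit. Let $\chi_0^\varepsilon$ be the capacitary potential of $\Gamma^\varepsilon\cap(O\times\mathbb R^k)$, and let $\chi^\varepsilon=(2\chi_0^\varepsilon-1)^+$. Then $\|\nabla\chi^\varepsilon\|^2\le4\varepsilon^2\kappa_\varepsilon(O)$. By Sobolev's inequality, $\{\chi^\varepsilon>0\}$ has volume $O(\varepsilon^{3k+6})$ in $\mathbb R^3$, so $\|\chi^\varepsilon\|=O(\varepsilon^4)$. The field $(1-\chi^\varepsilon)\Lambda U$ is admissible, and
$$[\chi^\varepsilon\Lambda U]\le2\|w\|_\infty\kappa_\varepsilon(O)^{1/2}+o(1).$$
Now use (3.3). ∎

By (a), each point outside $F$ has a neighborhood on which $\kappa_\varepsilon$ is bounded. By (b), $\kappa_\varepsilon(O)\to\infty$ whenever $O$ meets $F$. This is the characterization of $F$ in Theorem 2(i).

By (b) and a partition of unity, every $U\in X$ supported in a compact set $K\subset\overline\omega\setminus F$ belongs to $D$, and
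$$G(U)\le C_K\|w\|_\infty^2. \tag{4.1}$$
Let $W_i=(0,0,\mathbf e_i)$, $1\le i\le k$. For a cut-off $\varphi$ supported outside $F$, consider $\nu(\varphi W_i,\varphi W_j)$ on $\{\varphi=1\}$. By (3.5) these measures fit together into a nonnegative matrix-valued Radon measure on $\overline\omega\setminus F$. Write it as $M\mu$, where $\mu$ is its trace. Then
$$\nu(U)=(Mw\cdot w)\,\mu\quad\text{on }\overline\omega\setminus F,\qquad U\in D. \tag{4.2}$$
For smooth $U$ supported outside $F$, this follows from (3.5), since $G(v,c,0)=0$ by (4.1). It extends by density, using (4.1), and then to all $U\in D$ by cut-off.

For a unit vector $\xi\in\mathbb R^k$, Lemma 4 applied to the fields $(0,0,\varphi\xi)$ gives, for $K$ and $O$ outside $F$,
$$\limsup\kappa_\varepsilon(K)\le C\int_KM\xi\cdot\xi\,d\mu,\qquad \mu(O)\le C\liminf\kappa_\varepsilon(O).$$
This completes Theorem 2(i). It also gives $\mu(O)\le C\int_{\overline O}M\xi\cdot\xi\,d\mu$ when $\overline O\cap F=\emptyset$. Shrinking $O$ to an arbitrary compact set shows that $M\ge C^{-1}\mathrm{Id}$ $\mu$-a.e.

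## 5. A representation theorem in $H^1\times H^2$

It remains to identify $\nu(U)$ on $F$, and to identify $D$. In this section $d\le2$ and
$$X=H^1(\mathbb R^d)^N\times H^2(\mathbb R^d)^k,\qquad U=(y,w),\qquad JU=(y,\nabla w).$$
Either $N$ or $k$ may be zero.

**Proposition.** *Let $G$ be a lower semicontinuous quadratic form on $X$ with domain $D$. Let $F\subset\mathbb R^d$ be compact, and let $M\mu$ be a nonnegative matrix-valued Radon measure on $\mathbb R^d\setminus F$. Assume that:*

1. *there is a symmetric bilinear map $\nu$ from $D\times D$ to finite measures, with $\nu(U)\ge0$ of mass $G(U)$, which satisfies (3.5) for all smooth $\varphi$ bounded together with their derivatives;*
2. *$w=0$ on $F$ for all $U\in D$, and every $U\in X$ vanishing near $F$ belongs to $D$;*
3. *$\nu(U)=(Mw\cdot w)\mu$ outside $F$ for all $U\in D$.*

*Then there are a finite measure $m$ vanishing on polar sets and a Borel family of quadratic forms $q(s,\cdot)$ such that*
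$$G(U)=I_F(w)+\int_{\mathbb R^d\setminus F}Mw\cdot w\,d\mu+\int_Fq(s,JU)\,dm\qquad\forall U\in X,$$
*and $\nu(U)=q(\cdot,JU)\,m$ on $F$ for $U\in D$. There is a sequence $U_i\in D$ such that the vectors $JU_i(s)$ span the domain of $q(s,\cdot)$. The same conclusions hold, with another $q$, for any larger finite measure vanishing on polar sets.*

We assume $F\neq\emptyset$, the other case being trivial. We use the following standard facts [1].

- For an $H^1$ function, quasi every point is a Lebesgue point in the $L^2$ sense.
- A convergent sequence in $H^1$ has a q.e. convergent subsequence. By Mazur's lemma, if $\theta_j\rightharpoonup\theta$ in $H^1$ and $\theta_j$ converges q.e. on a set, its limit there is $\theta$ q.e.
- Every non-polar Borel set carries a nonzero finite nonnegative measure belonging to $H^{-1}$. Such measures vanish on polar sets.

Since $W^{2,1}\subset C^0$ for $d\le2$, we also have, on every ball $B$ of radius $\rho$,
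$$\operatorname*{osc}_{s\in B}\big(w(s)-\langle\nabla w\rangle_B\,s\big)\le C\rho^2\langle|\nabla^2w|\rangle_B. \tag{5.1}$$

With the norm $(\|U\|_X^2+G(U))^{1/2}$, $D$ is a Hilbert space. It is separable, because the adjoint of the injection $D\to X$ has dense range. A bounded sequence of $D$ which converges weakly in $X$ converges weakly in $D$. For each Borel set $B$, $\nu(\cdot,\cdot)(B)$ is a continuous bilinear form on $D$. Finally, $D$ is contained in
$$\mathcal W=\Big\{U\in X:\ w=0\text{ on }F,\ \int Mw\cdot w\,d\mu<\infty\Big\}.$$

### 5.1. Multiplication by nonsmooth functions

Evaluate at $(s,\delta)$ a small multiple of the regularized distance to $F\times\{0\}$ in $\mathbb R^{d+1}$ [17, Chapter VI]. This gives functions $\rho_\delta(s)$, continuous in $(s,\delta)$ for $\delta\ge0$ and smooth where positive, such that
$$C^{-1}(\operatorname{dist}(s,F)+\delta)\le\rho_\delta(s)\le\tfrac12(\operatorname{dist}(s,F)+\delta),\qquad |\nabla\rho_\delta|+\rho_\delta|\nabla^2\rho_\delta|\le C.$$
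Let $\chi\ge0$ be a mollifier supported in the unit ball. For $a\in L^\infty(\mathbb R^d)$ and $\delta\ge0$, set
$$a_\delta(s)=\int a(s+\rho_\delta(s)\zeta)\chi(\zeta)\,d\zeta,\qquad a\star U=a_0U.$$
For $\delta>0$, $a_\delta$ is smooth with bounded derivatives. Moreover $|a_\delta|\le\|a\|_\infty$, and $a_\delta\to a_0$ a.e. as $\delta\to0$.

**Lemma 5.** *Let $U\in\mathcal W$, $\theta=JU$, and $a\in L^\infty$ with $a\theta\in H^1$. Then $a\star U\in\mathcal W$, and*
$$\|a\star U\|_X\le C\big(\|a\|_\infty\|U\|_X+\|a\theta\|_{H^1}\big),\qquad J(a\star U)=a\theta\ \text{ q.e. on }F. \tag{5.2}$$
*If $U\in D$, then $a_\delta U\rightharpoonup a\star U$ in $D$, and $G(a\star U)\le\|a\|_\infty^2G(U)$.*

*Proof.* Fix $\delta>0$ and $s$. Put $\rho=\rho_\delta(s)$ and $B=B(s,C\rho)$, with $C\ge1$ so large that $B$ meets $F$. Let $\varpi=\langle|a-\langle a\rangle_B|\rangle_B$. The derivatives of the kernel defining $a_\delta$ have integral zero, so
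$$\rho|\nabla a_\delta(s)|+\rho^2|\nabla^2a_\delta(s)|\le C\varpi.$$
Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Poincaré's inequality on dyadic balls, (5.1), and the vanishing of $w$ at a point of $B$ give, for a.e. $s$,
$$|\theta(s)|+\rho^{-1}|w(s)|\le C|\langle\theta\rangle_B|+C\rho\,\mathcal M(\nabla\theta)(s).$$
On the other hand,
$$\varpi\,|\langle\theta\rangle_B|\le2\big\langle|a\langle\theta\rangle_B-\langle a\theta\rangle_B|\big\rangle_B\le C\rho\big(\|a\|_\infty\mathcal M(\nabla\theta)+\mathcal M(\nabla(a\theta))\big)(s).$$
Since $\varpi\le2\|a\|_\infty$, these three estimates imply
$$|\nabla a_\delta||\theta|+|\nabla^2a_\delta||w|\le C\big(\|a\|_\infty\mathcal M(\nabla\theta)+\mathcal M(\nabla(a\theta))\big).$$
The norm of $X$ is equivalent to $\|U\|_{L^2}+\|\nabla JU\|_{L^2}$. By the maximal theorem, $a_\delta U$ therefore satisfies the bound in (5.2). Thus $a_\delta U\rightharpoonup a\star U$ in $X$. Also $a\star U\in\mathcal W$, because $a_0$ is bounded.

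On $F$ we have $J(a_\delta U)=a_\delta\theta$ q.e., since $w=0$ there. At a point of $F$ which is a Lebesgue point of both $\theta$ and $a\theta$, this tends to the value of the quasi-continuous representative of $a\theta$. This proves the second part of (5.2).

If $U\in D$, then $G(a_\delta U)=\int a_\delta^2\,d\nu(U)\le\|a\|_\infty^2G(U)$, which gives the last assertion. ∎

**Lemma 6.** *Let $\theta\in H^1(\mathbb R^d)$ be vector-valued. Let $g\ge0$ be quasi-continuous and positive q.e. on $\{\theta\ne0\}$. There are numbers $\gamma_j\downarrow0$ and functions $a^j\in H^1$, $0\le a^j\le1$, such that $a^j\theta$ is bounded in $H^1$ and*
$$a^j=0\ \text{ q.e. on }\{g<\gamma_j\},\qquad a^j\to1\ \text{ q.e. on }\{\theta\ne0\}.$$

*Proof.* Choose an open set $O_j$ of capacity less than $4^{-j}$, on whose complement $\theta$ and $g$ are continuous and $\theta\ne0$ implies $g>0$. Its capacitary potential $\pi_j$ satisfies $\|\pi_j\|_{H^1}\le2^{-j}$, so $\pi_j\to0$ q.e. On the compact set $\{|s|\le2j,\ |\theta|\ge1/j\}\setminus O_j$, the function $g$ has a positive lower bound $\gamma_j$, which we may take decreasing to zero.

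For $j\geq2$, let $\zeta_j$ be a Lipschitz cut-off equal to $1$ on $[2/j,j]$, supported in $[1/j,2j]$, with $|\rho\zeta_j'(\rho)|\le2$. Let $\varphi_j$ be a $1$-Lipschitz cut-off between $B(0,j)$ and $B(0,2j)$. Then
$$a^j=\varphi_j\,\zeta_j(|\theta|)\,(1-\pi_j)$$
has the required properties, because $|\nabla(a^j\theta)|\le C(|\theta|+|\nabla\theta|)+2j|\nabla\pi_j|$. ∎

**Lemma 7.** *(a) If $U\in D$ and $JU=0$ q.e. on a Borel set $K\subset F$, then $\nu(U)(K)=0$. In particular, $\nu(U)$ vanishes on polar subsets of $F$.*

*(b) If $U\in\mathcal W$ and $JU=0$ q.e. on $F$, then $U\in D$.*

*Proof.* In (a) we may assume that $K$ is compact and nonempty. In (b) put $K=F$. Apply Lemma 6 to $\theta=JU$ and $g=\operatorname{dist}(\cdot,K)$. On $\{\theta=0\}$ replace $a^j$ by $1_{\{g\ge\gamma_j\}}$, which leaves $a^j\theta$ unchanged. Now $a^j=0$ a.e. near $K$, and $a^j\to1$ a.e. outside $K$.

Since $\rho_0\le\frac12\operatorname{dist}(\cdot,F)$, the functions $(a^j)_0$ have these two properties as well. Also $U=0$ a.e. on $K$. By Lemma 5, the fields $a^j\star U$ therefore converge weakly to $U$ in $X$, and they vanish near $K$.

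In (a) they are bounded in $D$, and $\nu(a^j\star U,U)(K)=0$ by (3.5). Passing to the limit gives the result. In (b) they belong to $D$ by assumption 2, and $G(a^j\star U)\le\int Mw\cdot w\,d\mu$ by assumption 3 and (3.5). Hence $U\in D$. ∎

If $a\in H^1\cap L^\infty$, then $a_\delta\to a$ q.e. on $F$. Lemmas 5 and 7(a) and dominated convergence give, for $U,V\in D$ with $aJU\in H^1$,
$$\nu(a\star U,V)=a\,\nu(U,V)\quad\text{on }F. \tag{5.3}$$

### 5.2. Proof of the Proposition

*Step 1: linear relations.* Let $(U_i)$ be dense in $D$, and fix Borel representatives $\theta_i$ of $JU_i$. Put
$$L(s)=\operatorname{span}\{\theta_i(s):i\ge1\},\qquad F_r=\{s\in F:\dim L(s)\le r\},$$
$$m_1=1_F\sum_i\frac{2^{-i}\nu(U_i)}{1+G(U_i)}.$$
By density, every $U\in D$ satisfies $JU\in L$ q.e. on $F$, and $1_F\nu(U)\ll m_1$.

Let $U\in\mathcal W$ be such that $\theta=JU\in L$ q.e. on $F$. Let $I$ be a set of $r\ge1$ indices, $\Theta$ the matrix with columns $\theta_i$, $i\in I$, and $\Delta_I=\det(\Theta^T\Theta)$. Define
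$$b^I=e^{-|\theta|^2-|\Theta|^2}\Delta_I,\qquad (b_i^I)_{i\in I}=e^{-|\theta|^2-|\Theta|^2}\operatorname{adj}(\Theta^T\Theta)\,\Theta^T\theta.$$
The functions $b^I$, $b_i^I$, $b^I\theta$ and $b_i^I\theta_i$ belong to $H^1\cap L^\infty$, being bounded Lipschitz functions of $(\theta,\Theta)$ which vanish at the origin. We have
$$b^I\theta=\sum_{i\in I}b_i^I\theta_i\quad\text{q.e. on }F_r. \tag{5.4}$$
Indeed, at points of $F_r$ where $\Delta_I>0$, the columns of $\Theta$ form a basis of $L$, and (5.4) is Cramer's rule. Where $\Delta_I=0$, we have $\Theta\operatorname{adj}(\Theta^T\Theta)=0$, and both sides vanish.

*Step 2: the formula on $D$.* Let $U\in D$. By (5.4), Lemma 7(a) applies on $F_r$ to $b^I\star U-\sum_ib_i^I\star U_i$. With (5.3), this gives
$$(b^I)^2\nu(U)=\sum_{i,j\in I}b_i^Ib_j^I\,\nu(U_i,U_j)\quad\text{on }F_r. \tag{5.5}$$
If $\dim L(s)=r\ge1$, let $I$ be the first set of $r$ indices, in a fixed enumeration, with $\Delta_I(s)>0$. Define on $L(s)$
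$$q_1\Big(s,\sum_{i\in I}\lambda_i\theta_i(s)\Big)=\sum_{i,j\in I}\lambda_i\lambda_j\frac{d\nu(U_i,U_j)}{dm_1}(s).$$
This form does not depend on $U$, and it is nonnegative outside an $m_1$-null set. Put $q_1=0$ on that null set and on $F_0$. By (5.4), (5.5), and Lemma 7(a) on $F_0$, we have $\nu(U)=q_1(\cdot,JU)\,m_1$ on $F$.

Let $\widehat D$ be the space of all $U\in\mathcal W$ such that $JU\in L$ q.e. on $F$ and
$$\widehat G(U):=\int Mw\cdot w\,d\mu+\int_Fq_1(s,JU)\,dm_1<\infty.$$
We have proved that $D\subset\widehat D$ and that $G=\widehat G$ on $D$. If $U\in\widehat D$, $a\in H^1\cap L^\infty$ and $aJU\in H^1$, then (5.2) gives
$$a\star U\in\widehat D,\qquad \widehat G(a\star U)\le\|a\|_\infty^2\widehat G(U). \tag{5.6}$$

*Step 3: $D=\widehat D$.* We prove by descending induction on $r$ the assertion
$$(\mathrm A_r)\qquad U\in\widehat D\ \text{ and }\ JU=0\text{ q.e. on }F_r\quad\Longrightarrow\quad U\in D.$$
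For $r=N+kd$ it follows from Lemma 7(b). For $r=0$ it states that $\widehat D\subset D$.

Assume $(\mathrm A_r)$ with $r\ge1$. Let $U\in\widehat D$, with $\theta=JU=0$ q.e. on $F_{r-1}$. For $|I|=r$ and $\phi\in H^1\cap L^\infty$, (5.4) shows that $(\mathrm A_r)$ applies to
$$(\phi b^I)\star U-\sum_{i\in I}(\phi b_i^I)\star U_i.$$
Hence $(\phi b^I)\star U\in D$.

Choose numbers $\epsilon_I>0$ so small that $b=\sum_{|I|=r}\epsilon_Ib^I$ and $\sum_{|I|=r}\epsilon_Ib^I\theta$ converge absolutely in $H^1\cap L^\infty$. The partial sums of $\sum\epsilon_I(\phi b^I)\star U$ converge in $X$ by (5.2), and are bounded in $D$ by (5.6). Thus
$$(\phi b)\star U\in D\qquad\forall\phi\in H^1\cap L^\infty. \tag{5.7}$$

We have $b>0$ q.e. on $F\setminus F_{r-1}$. So $g=b+\min(1,\operatorname{dist}(\cdot,F))$ is positive q.e. on $\{\theta\ne0\}$. Take $a^j$ and $\gamma_j$ from Lemma 6, and put
$$\phi_j=a^j/\max(g,\gamma_j)\in H^1\cap L^\infty.$$
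Then $\phi_jb=a^j$ q.e. on $F$. Lemma 7(b) applies to $a^j\star U-(\phi_jb)\star U$, and (5.7) shows that $a^j\star U\in D$.

By (5.2) and (5.6), this sequence is bounded in $D$. A weak cluster point $U'\in D$ satisfies $JU'=\lim a^j\theta=\theta$ q.e. on $F$. Lemma 7(b) gives $U-U'\in D$, which proves $(\mathrm A_{r-1})$.

*Step 4: the constraint.* For each finite nonnegative measure $\sigma\in H^{-1}$ on $F$, the set $\{\theta\in H^1:\theta\in L\ \sigma\text{-a.e.}\}$ is closed. The intersection of all these sets is $\{\theta:\theta\in L\text{ q.e. on }F\}$. Since $H^1$ is separable, countably many measures $\sigma_l$ give the same intersection. We normalize them so that their sum is finite.

Let $m\ge m_1+\sum_l\sigma_l$ be any finite measure vanishing on polar sets. For $\theta\in H^1$, the conditions "$\theta\in L$ q.e. on $F$" and "$\theta\in L$ $m$-a.e. on $F$" are then equivalent. It remains to set $q=(dm_1/dm)\,q_1$ on $L(s)$, and $q=+\infty$ outside $L(s)$. ∎

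## 6. Proofs of Theorems 1 and 2 and of the Corollary

**Proof of Theorem 1.** Regard $G$ as a form on functions defined in $\mathbb R^d$, by restriction to $\omega$. Lemma 3 and Section 4 verify the assumptions of the Proposition. This proves (2.1) and identifies $\nu(U)$ with the right-hand side of (2.3).

We next show that the defect of a recovery sequence for any $U\in D$ tends weakly to zero. Let $Z\in\mathcal Z$ be a weak cluster point. Apply Lemma 2 to $1_{\{U\ne0\}}Z$. Then (3.7) shows that $Z=0$ over $\{U\ne0\}$. By weak lower semicontinuity,
$$\Big(\int_SAZ:Z\,dt\Big)ds\le\nu(U).$$
The measure $\nu(U)$ vanishes on $\{w=0,\ JU=0\}$, which contains almost all of $\{U=0\}$. Hence $Z=0$.

Assume now that $G>0$ on $\mathcal R\setminus\{0\}$. For small $\varepsilon$, all admissible $u$ satisfy $\|\Pi u\|_X\le C'\|e(u)\|$, with $C'$ independent of $\varepsilon$. Otherwise (3.2) would give admissible fields with $\|\Pi u^\varepsilon\|_{L^2}=1$ and $\|e(u^\varepsilon)\|\to0$ along a subsequence. A cluster point of $\Pi u^\varepsilon$ would be a nonzero $R\in\mathcal R$ with $G(R)=0$.

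By Lemma 1 and the Lax–Milgram theorem, (1.1) therefore has a unique solution. Its energy is bounded, and $u^\varepsilon\rightsquigarrow U\in D$ along a further subsequence.

Test (1.1) with a recovery sequence for $\bar U\in D$. The solution $u^\varepsilon$ differs from a recovery sequence for $U$ by an admissible sequence tending to $0$. By (3.7), the left-hand side thus tends to $\mathcal F(U,\bar U)$. The right-hand side tends to that of (2.2), because the defect of the test sequence tends weakly to zero.

The solution of (2.2) is unique: by (3.2), $\mathcal F(U)=0$ implies $U\in\mathcal R$, and hence $U=0$. So no further extraction was needed. If $h=0$, equation (1.1) implies (3.7). Then $u^\varepsilon$ is a recovery sequence, and (2.3) follows from Lemma 3. ∎

**Proof of Theorem 2.** Part (i) was proved in Section 4.

(ii) Along a further subsequence, the diffusion energies $\Gamma$-converge to $\int_\omega|\nabla\psi|^2+G_0(\psi)$. The defect of $\psi^\varepsilon\to\psi$ is now $\nabla\psi^\varepsilon-\nabla\psi$. Multiplication by $\varphi$ multiplies it by $\varphi$, up to $o(1)$. The proof of Lemma 3 therefore applies. The Proposition, used with the compact set $\overline\omega$ and with no $H^2$ component, gives $G_0(\psi)=\int\alpha\psi^2dm$. We enlarge $m$ so that it serves for both $G$ and $G_0$.

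Let $\psi^\varepsilon$ be a scalar recovery sequence for $\psi$, and let $\xi=(v_0,c_0,0)$ be constant. The field $\psi^\varepsilon\Lambda\xi$ is admissible, and Poincaré's inequality on $S$ shows that $\psi^\varepsilon\Lambda\xi\rightsquigarrow\psi\xi$. Since $\Lambda\xi$ is rigid and bounded, (3.3) gives
$$G(\psi\xi)\le C|\xi|^2G_0(\psi). \tag{6.1}$$

Next put $\Phi(v,c,\theta)=\min_{t\in\overline S}|v-\theta^Tt|$, which is a Lipschitz function. Mollifying $(\Phi-C\lambda)^+$ at scale $\lambda$ gives smooth functions $\Phi_\lambda$. They vanish on $\{\Phi\le\lambda\}$, have uniformly bounded gradients, and converge uniformly to $\Phi$. For $U\in D$, use (3.4) and set
$$\psi^\varepsilon=\Phi_\lambda\big(JU+JV^\varepsilon+((r^\varepsilon)^\parallel,0,0)\big).$$
Since $(u^\varepsilon)^\parallel=0$ q.e. on $\Gamma^\varepsilon$, the value of $\Phi$ at this argument is at most $\varepsilon\|z\|_\infty$ there. Thus $\psi^\varepsilon\in H_\varepsilon$ for small $\varepsilon$. Moreover $\psi^\varepsilon\to\Phi_\lambda(JU)$, and the chain rule gives
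$$\limsup\|\nabla\psi^\varepsilon-\nabla(\Phi_\lambda(JU))\|^2\le C(G(U)+\eta).$$
Letting $\eta$ and $\lambda$ tend to zero, and using the weak lower semicontinuity of $G_0$, we get
$$G_0(\Phi(JU))\le CG(U). \tag{6.2}$$

Replace $\psi$ and $U$ in (6.1) and (6.2) by $\varphi\psi$ and $\varphi U$. Since $J(\varphi U)=\varphi JU$ on $F$ and $\varphi$ is arbitrary, we obtain, $m$-a.e. on $F$,
$$q(\cdot,\psi\xi)\le C\alpha\psi^2|\xi|^2,\qquad \alpha\,\Phi(JU)^2\le Cq(\cdot,JU).$$
In the first inequality take $\xi$ in a basis, and $\psi$ in the spanning sequence which the Proposition provides for $G_0$. Wherever $\alpha<\infty$, one of these functions $\psi$ is nonzero. In the second take the rational linear combinations of the $U_i$, for which the vectors $JU(s)$ are dense in the domain of $q(s,\cdot)$. This proves (2.4).

(iii) A $C^1$ function vanishing on $F\subset\mathbb R$ has zero derivative at the non-isolated points of $F$. Define $\beta$ by $q(s,0,c,0)=\beta|c|^2$. By (2.4),
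$$\beta\le C\alpha,\qquad q(s,v,0,0)\le C\alpha v^2,\qquad \alpha v^2\le Cq(s,v,c,0).$$
The assertion follows from the triangle inequality for $q^{1/2}$.

(iv) We first show that, for every compact $F\subset\mathbb R^2$, there is a Borel unit vector field $n$ on $F$ such that
$$w\in H^2,\quad w=0\text{ on }F\quad\Longrightarrow\quad\nabla w\in\mathbb Rn\ \text{ q.e. on }F. \tag{6.3}$$
The right-hand side of (5.1) is at most $C\rho\|\nabla^2w\|_{L^2(B)}=o(\rho)$. So $w$ is differentiable at each Lebesgue point of $\nabla w$. If this is a non-isolated point of $F$, the gradient is orthogonal to every limiting direction of $F$ there. The isolated points form a countable, hence polar, set.

Thus the gradients of a dense sequence of such functions are collinear q.e. on $F$. Let $n$ be the direction of the first nonzero one, or $\mathbf e_1$ if there is none. Then (6.3) follows by density.

Now set $\beta_0=q(s,0,n)$, which gives (2.6), and $\beta=\min_vq(s,v,n)$. By (2.4), $q(s,v,0)\asymp\alpha|v|^2$. If $\beta=\infty$, take $\tau=0$. Otherwise, let $b$ be the minimizer of least norm, and let $\tau\in\overline S$ minimize $|b-\tau n|$. By (2.4), $\alpha|b-\tau n|^2\le C\beta$. Hence, for $\lambda\in\mathbb R$,
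$$q(s,v,\lambda n)=q(s,v-\lambda b,0)+\beta\lambda^2\asymp\alpha|v-\tau\lambda n|^2+\beta\lambda^2.$$
The two extreme terms are also comparable when $\beta=\infty$. Together with (6.3), this gives $G\asymp H$. ∎

**Proof of the Corollary.** Extract a subsequence along which both the $\Gamma$-limit and the Hausdorff limit $F$ exist. The defect of $w_j\rightharpoonup w$ in $H^2$ is $\nabla^2(w_j-w)$. Multiplication by $\varphi$ multiplies it by $\varphi$, up to $o(1)$, so the proof of Lemma 3 applies. Uniform convergence gives $w=0$ on $F$. A function vanishing near $F$ lies in $H^2_0(\omega_j)$ for large $j$, and so has no additional energy. The Proposition applies with $\mu=0$, and (6.3) completes the proof. ∎

## 7. Proof of Theorem 3

Call $G$ *attainable* if $Q+G$ is the $\Gamma$-limit of $\mathcal F_\varepsilon$ for some sequence $\varepsilon\to0$ and some sets of the kind allowed in the theorem.

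On a separable metric space, the lower semicontinuous functionals lying above a fixed lower semicontinuous functional with compact sublevel sets form a compact metrizable space for $\Gamma$-convergence [8, Theorem 10.22]. By (3.2), this applies to $\mathcal F_\varepsilon+\|\cdot\|_{L^2}^2$. A diagonal argument then shows that $G$ is attainable whenever $Q+G$ is a $\Gamma$-limit of forms $Q+G_j$ with $G_j$ attainable. This covers in particular:

- increasing limits of attainable forms;
- the limit $G+N$ of attainable forms $G+N_j$, where $G$ is attainable, $N_j\ge0$, and $N_j(U_j)\to N(U)$ whenever $U_j\rightharpoonup U$ in $X$ with $G(U_j)$ bounded.

Let $X_F=\{U\in X:w=0\text{ on }F\}$. Fix a dense sequence $(U_i)$ in $X_F$, and extend its elements to $\mathbb R^2$.

*Step 1: exhaustion of $m$.* There are increasing compact sets $K_j\subset F$, with $m(F\setminus K_j)\to0$, such that each $K=K_j$ has the following properties:

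(a) $K$ is nowhere dense, and $\tau$ is continuous on $K$;

(b) for each $i$, $\sup_{s\in K}\langle|JU_i-JU_i(s)|^2\rangle_{B(s,\rho)}\to0$ as $\rho\to0$, so that in particular $JU_i$ is continuous on $K$;

(c) the trace map $H^1(\mathbb R^2)\to L^2(K,m)$ is compact.

Since $m$ has no atoms, we can remove a dense open set of small measure. Properties (a) and (b) then follow from the theorems of Lusin and Egorov.

For (c), recall that a finite measure vanishing on polar sets can be written $m=g\sigma_0$, with $\sigma_0$ a nonnegative measure in $H^{-1}$ [7]. Let $\mathcal G$ be the kernel of $(1-\Delta)^{-1}$. Since $\iint\mathcal G\,d\sigma_0d\sigma_0<\infty$, Egorov's theorem allows us to assume that $g$ is bounded on $K$ and that
$$\sup_{s\in K}\int_{|s'-s|<\rho}\mathcal G(s-s')\,d\sigma_0(s')\to0\quad\text{as }\rho\to0.$$
By Schur's test, the operator with kernel $\mathcal G$ on $L^2(K,m)$ is a norm limit of operators with bounded kernels, so it is compact. This operator is the trace map composed with its adjoint, which proves (c).

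The three properties pass to compact subsets. Taking exceptional sets of measure at most $2^{-j}$ and intersecting the tails of the sequence makes it increasing.

*Step 2: in-plane springs.* Fix $j$, and put $K=K_j$ and $\sigma=1_K\min(\alpha,j)\,m$. We construct sets whose limit term $G_*$ satisfies
$$G_*(U)\asymp\int_K|v-\tau\nabla w|^2d\sigma\qquad\forall U\in X_F, \tag{7.1}$$
with constants independent of $j$.

Partition the plane into half-open squares of side $\varepsilon$. In each square of positive mass $\sigma_l$, choose a point $s_l\in K$. Set
$$x_l=(s_l,\varepsilon\tau(s_l)),\qquad a_l=\varepsilon\sigma_l,\qquad B_l=\overline B(x_l,a_l)\cap\overline{\Omega^\varepsilon},\qquad \Gamma^\varepsilon=\bigcup_lB_l.$$
Since $\sigma$ has no atoms, $\max_l\sigma_l\to0$. In particular $|B_l|\asymp a_l^3$ for small $\varepsilon$. Extract a subsequence with a limit energy $Q+G_*$. If $\sigma=0$, the sets are empty and $G_*=0$.

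Let $U$ be one of the $U_i$, and put $d_l=|v-\tau\nabla w|(s_l)$. By continuity on $K$,
$$\sum_l\sigma_ld_l^2\to\int_K|v-\tau\nabla w|^2d\sigma.$$
On $B(x_l,2a_l)$ we have $|t-\tau(s_l)|\le2\sigma_l$. We also have $w=O(a_l)$ there, by (5.1), (b) and $w(s_l)=0$. Together with (b), this gives, uniformly in $l$,
$$a_l^{-3}\int_{B(x_l,2a_l)}\big|\Lambda U-\big((v-\tau\nabla w)(s_l),0\big)\big|^2dx\to0. \tag{7.2}$$

For the upper bound, let $\chi^\varepsilon=\max_l\min\{1,(2-|x-x_l|/a_l)^+\}$. The field $(1-\chi^\varepsilon)\Lambda U$ is admissible. We have $|\nabla\Lambda U|\le C(|\nabla JU|+\varepsilon^{-1}|JU|)$ and $ds\,dt=\varepsilon^{-1}dx$. Hence (b) and (7.2) yield
$$[\chi^\varepsilon\Lambda U]^2\le C\sum_l\sigma_l\big(d_l^2+o(1)\big)+O\Big(\sum_l\sigma_l^3\Big)+C\|\chi^\varepsilon\nabla JU\|^2.$$
The last two terms tend to zero. The upper bound in (7.1) for $U=U_i$ follows from (3.3).

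For the lower bound, use (3.4) and put $g^\varepsilon=|JV^\varepsilon|+|r^\varepsilon|$. Since $(u^\varepsilon)^\parallel=0$ on $B_l$, (7.2) gives
$$d_l\le C\langle g^\varepsilon\rangle_{B_l}+o(1)$$
uniformly in $l$. Let $\mathcal C_l\supset B_l$ (up to a null set) be a cell around $s_l$, as in Lemma 1. These cells have bounded overlap. Hölder's inequality and the Sobolev–Poincaré inequality with exponent $6$ give
$$\langle g^\varepsilon\rangle_{B_l}\le\langle g^\varepsilon\rangle_{\mathcal C_l}+Ca_l^{-1/2}\Big(\int_{\mathcal C_l}|\nabla g^\varepsilon|^2dx\Big)^{1/2}.$$
Therefore
$$\sum_l\sigma_ld_l^2\le C\|\nabla g^\varepsilon\|^2+C\sum_l\sigma_l\langle g^\varepsilon\rangle_{\mathcal C_l}^2+o(1).$$

The last sum tends to zero. Indeed, the contribution of $r^\varepsilon$ is at most $C[r^\varepsilon]^2\max_l\sigma_l$. That of $V^\varepsilon$, extended to the plane by a fixed extension operator, is at most
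$$C\int_K\langle|JV^\varepsilon|\rangle_{B(s,C\varepsilon)}^2\,d\sigma(s).$$
As functions of $s$, these averages tend weakly to zero in $H^1(\mathbb R^2)$, so the integral tends to zero by (c). By (3.4), the lower bound in (7.1) follows for $U=U_i$.

The right-hand side of (7.1) is continuous on $X$. The upper bound thus extends to $X_F$ by lower semicontinuity. It makes $G_*$ continuous on $X_F$, so the lower bound extends as well.

*Step 3: foundations and simple supports.* Take a countable dense subset $\Sigma$ of $\omega\setminus K$. By (a), it is dense in $\overline\omega$. For $s\in\Sigma$ and an integer $l\ge1$, consider the plate fixed only on the ball of center $(s,0)$ and radius $\varepsilon^3/l$. Along a common subsequence of the one in Step 2, all these problems have limit energies. By Section 4, their additional terms are
$$\gamma(s,l)\,w(s)^2,\qquad \gamma(s,l)\asymp1/l.$$

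Add finitely many of these balls, with distinct centers $s_i$, to the sets of Step 2. The limit term is
$$G_*(U)+\sum_i\gamma(s_i,l_i)\,w(s_i)^2.$$
To see this, take smooth functions with $\sum_a\varphi_a^2=1$, each support meeting at most one of the sets $K$, $\{s_i\}$. By (3.5), every limit term satisfies $G(U)=\sum_aG(\varphi_aU)$ on $X$. Locality (3.8) identifies each summand.

Every nonnegative multiple of a Dirac mass on $\overline\omega$ is a weak-$*$ limit of measures $\sum_i\gamma(s_i,l)\delta_{s_i}$: take $l$ large, and add nearby points until the required mass is reached within $C/l$. The same is therefore true of every finite nonnegative measure $\lambda$ on $\overline\omega$. Since $H^2(\omega)$ embeds compactly in $C^0(\overline\omega)$, the form $G_*+\int w^2d\lambda$ is attainable.

By increasing limits, this remains true when $\lambda$ is a countable sum of finite measures. The measure $\mu$ is such a sum, and $I_F$ is obtained by summing infinitely many copies of a finite measure with support $F$. Consequently
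$$G_*(U)+I_F(w)+\int w^2d\mu+\int w^2d\lambda \tag{7.3}$$
is attainable for every finite $\lambda\ge0$.

*Step 4: rotational springs.* Let $\sigma'=1_K\min(\beta,j)\,m$, and let $n$ be given by (6.3). A Lipschitz domain has locally an open cone of inward directions. We can therefore split $K$ into finitely many Borel sets $K^l$, and choose unit vectors $\xi_l$, such that $|\xi_l\cdot n|$ is bounded away from zero on $K^l$ and $K^l+\delta\xi_l\subset\overline\omega$ for small $\delta>0$. Define
$$N_\delta(w)=\sum_l\int_{K^l}\frac{w(s+\delta\xi_l)^2}{\delta^2(\xi_l\cdot n(s))^2}\,d\sigma'(s).$$
This has the form $\int w^2d\lambda$ with $\lambda$ finite, so it may be used in (7.3).

Suppose that $w_\delta\rightharpoonup w$ in $H^2$ and $w_\delta=0$ on $F$. After extension to the plane,
$$\frac{w_\delta(\cdot+\delta\xi_l)-w_\delta}{\delta}\rightharpoonup\xi_l\cdot\nabla w\quad\text{in }H^1(\mathbb R^2).$$
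By (c) and (6.3), $N_\delta(w_\delta)\to\int|\nabla w|^2d\sigma'$. Hence the form
$$G_j(U)=G_*(U)+I_F(w)+\int w^2d\mu+\int|\nabla w|^2d\sigma'$$
is attainable.

*Step 5: conclusion.* Let $H_j$ be given by (2.5) with $m$, $\alpha$, $\beta$ replaced by $1_{K_j}m$, $\min(\alpha,j)$, $\min(\beta,j)$. The forms $H_j$ are lower semicontinuous on $X$ and increase to $H$. By (7.1),
$$C^{-1}H_j\le G_j\le CH_j,$$
with $C$ independent of $j$. A subsequence of $Q+G_j$ $\Gamma$-converges to some $Q+G$, and $G$ is attainable. Since $Q+C^{\pm1}H_j$ $\Gamma$-converge to $Q+C^{\pm1}H$, we obtain $G\asymp H$.

If $\alpha=0$, the sets of Step 2 are empty and $G_j=H_j$. Then $G=H$, and all the balls used are centered on the midplane. ∎

## References

[1] Adams D.R., Hedberg L.I., *Function spaces and potential theory*, Springer, 1996.

[2] Buttazzo G., Cardone G., Nazarov S.A., Thin elastic plates supported over small areas. I. Korn's inequalities and boundary layers, arXiv:1507.03903.

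[3] Calvo-Jurado C., Casado-Díaz J., Luna-Laynez M., Asymptotic behavior of nonlinear systems in varying domains with boundary conditions on varying sets, ESAIM Control Optim. Calc. Var., 15 (2009), 49–67.

[4] Casado-Díaz J., Luna-Laynez M., Murat F., Asymptotic behavior of an elastic beam fixed on a small part of one of its extremities, C. R. Acad. Sci. Paris, Ser. I, 338 (2004), 975–980.

[5] Casado-Díaz J., Luna-Laynez M., Murat F., The behavior of a beam fixed on small sets of one of its extremities, Discrete Contin. Dyn. Syst., 34 (2014).

[6] Cioranescu D., Murat F., Un terme étrange venu d'ailleurs, in *Nonlinear partial differential equations and their applications, Collège de France Seminar*, Vols. II and III, Pitman, 1982.

[7] Dal Maso G., On the integral representation of certain local functionals, Ricerche Mat., 32 (1983), 85–113.

[8] Dal Maso G., *An introduction to Γ-convergence*, Birkhäuser, 1993.

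[9] Dal Maso G., Defranceschi A., Vitali E., Integral representation for a class of $C^1$-convex functionals, J. Math. Pures Appl., 73 (1994), 1–46.

[10] Dal Maso G., Malusa A., Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains, arXiv:funct-an/9303004.

[11] Dal Maso G., Mosco U., Wiener's criterion and Γ-convergence, Appl. Math. Optim., 15 (1987), 15–63.

[12] Dal Maso G., Murat F., Asymptotic behaviour and correctors for linear Dirichlet problems with simultaneously varying operators and domains, arXiv:math/0205225.

[13] Dal Maso G., Paderni G., Variational inequalities for the biharmonic operator with variable obstacles, Ann. Mat. Pura Appl., 153 (1988).

[14] Griso G., Decomposition of plate displacements via Kirchhoff–Love displacements, Math. Methods Appl. Sci., 46 (2023).

[15] Lemenant A., Pakzad M.R., The biharmonic optimal support problem, preprint, 2024.

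[16] Murat F., Sili A., Comportement asymptotique des solutions du système de l'élasticité linéarisée anisotrope hétérogène dans des cylindres minces, C. R. Acad. Sci. Paris, Ser. I, 328 (1999), 179–184.

[17] Stein E.M., *Singular integrals and differentiability properties of functions*, Princeton University Press, 1970.
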